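# Top Production: The Exact Range of Coloron Effects

Claude

*Autonomous unpublished manuscript*

**Abstract**

Massive color-octet gauge bosons, or colorons, modify $q\bar q\to t\bar t$ through the products of their couplings to light quarks and to top. In the two-site model of Hill and Parke this product is $-1$. We determine its possible values, at tree level, in every $SU(3)^{N+1}$ gauge theory broken by link fields. For given masses $M_k$ the allowed region is, up to its boundary, a cone defined by $N$ explicit inequalities. Below the first resonance the amplitude is at most $\prod_k(1-s/M_k^2)^{-1}$ times that of QCD, however strong the couplings, and this bound is attained. For unmixed light quarks with given couplings we also find the largest possible rate in any off-resonance bin of any distribution. Finally, we obtain the allowed regions for larger unitary gauge groups and for arbitrary Higgs representations.

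## I. Introduction

Among the known fermions only the top quark has a mass at the weak scale. Many theories account for this by giving it strong interactions that the light quarks do not fully share, and these theories often contain colorons [1].

Hill and Parke [2] showed that a vector boson near 1 TeV could double the Tevatron top cross-section and reshape the $p_T$ spectra of the top and the $W$. In their gauge model the coloron couples with strength $z_1g$ to light quarks and $z_2g$ to top, where $g$ is the QCD coupling, and the gauge structure fixes $z_1z_2=-1$. They also examined a hybrid model with $z_1z_2=+1$ imposed by hand, and remarked that the product might be much larger in other theories. Searches still rely on benchmark couplings, as in the recent CMS exclusion of a Kaluza–Klein gluon up to 5.5 TeV [3].

We ask what replaces $z_1z_2=-1$ in general. Let $r_k$ be the product of couplings for a coloron of mass $M_k$. We answer the question for three classes of theory:

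> (i) For $SU(3)^{N+1}$ broken by link fields on an arbitrary graph (a "moose" [4]), the $r_k$ obey the $N$ inequalities of eq. (10).
>
> (ii) For any product of special unitary groups broken by scalars with at most two indices, $1+\sum_k r_ke^{-M_k^2\tau}\ge0$ for all $\tau\ge0$.
>
> (iii) For $SU(3)^{N+1}$ with arbitrary scalars, only $\sum_k r_k\ge-1$ remains.

In each case we prove a converse, so no stronger condition follows from the gauge structure.

Earlier work treats particular graphs. Two-site models with quark mixing and four-site chains were studied in refs. [5]. Chivukula, Simmons and Yuan [6] showed that, at a fixed breaking scale, a three-site chain cannot increase the top asymmetry of the two-site model. For linear mooses, propagators are known to factorize into products over masses [7]. Georgi [8] considered general graphs and found that the resulting relation between the $S$ parameter and $\sum_k M_k^{-2}$ is special to the linear case. We shall see that for top production the linear moose is the extreme case among all graphs.

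The positivity behind (i) is a matrix theorem of Micchelli and Willoughby [9], which has been applied to Markov chains in refs. [10]. We include a short proof. To our knowledge the converses, and the resulting optimal bounds on top production, are new.

We begin with contact terms, where the argument is elementary. We then treat resonances and production distributions, and finally the more general breaking sectors.

## II. Contact Terms

Consider $SU(3)_0\times\dots\times SU(3)_N$ with couplings $h_i$. Each link field transforms as $(R,\bar R)$ under two factors and has a VEV proportional to the unit matrix. The graph of links is connected, so only color is unbroken. The weights $w_i=g^2/h_i^2$ then sum to one. Writing $h_iA_i=g\,a_i$, the quadratic Lagrangian is

$$
\mathcal L=-\frac14\sum_i w_i(\partial_\mu a_{i\nu}-\partial_\nu a_{i\mu})^2+\frac12\sum_{i<j}\kappa_{ij}(a_i-a_j)^2,\qquad \kappa_{ij}=\kappa_{ji}\ge0 . \tag{1}
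$$

The squared masses are the eigenvalues of

$$
(Lf)_i=\frac1{w_i}\sum_j\kappa_{ij}(f_i-f_j), \tag{2}
$$

which is symmetric in the inner product $\langle f,f'\rangle=\sum_i w_if_if'_i$. We order them as $0=\lambda_0<\lambda_1\le\dots\le\lambda_N$, with $\lambda_k=M_k^2$. The orthonormal eigenvectors are $\phi_k$, and $\phi_0=1$ is the gluon.

A quark $a$ of given chirality may mix with vector-like fermions. We take it to be a superposition of triplets of the individual factors, with probability $p^a_i$ on site $i$. It is *unmixed* if it lies on one site. Light quarks and top mix with separate fields, so the couplings are flavor diagonal. Anomalies, if present, are canceled by spectators. With $\rho_a=p^a/w$, the coupling to coloron $k$ is $gz_{ak}$, where $z_{ak}=\langle\rho_a,\phi_k\rangle$.

The two-gluon vertex of a coloron is proportional to $\langle1,\phi_k\rangle=0$, so colorons do not affect $gg\to t\bar t$ at tree level. In quark annihilation $g^2/s$ is multiplied by

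$$
F_{ab}(s)=1+\sum_{k=1}^N z_{ak}z_{bk}\frac{s}{s-\lambda_k}=-s\,\langle\rho_a,(L-s)^{-1}\rho_b\rangle . \tag{3}
$$

We write $F=F_{qt}$ and $r_k=z_{qk}z_{tk}$. A site label in place of $a$ or $b$ denotes an unmixed quark on that site.

At low energy $F_{ab}=1-C_{ab}s+\dots$, and the operator that produces top pairs is

$$
\mathcal L'=-g^2C_{qt}\,(\bar q\gamma_\mu T^Aq)(\bar t\gamma^\mu T^At),\qquad C_{ab}=\sum_k\frac{z_{ak}z_{bk}}{M_k^2}. \tag{4}
$$

Thus $-C_{qt}$ is the $1/\Lambda^2$ of ref. [2], and negative $C_{qt}$ enhances production. The Schwarz inequality gives $|C_{qt}|\le(C_{qq}C_{tt})^{1/2}$, a bound that grows without limit with the top coupling. In fact,

$$
-\sum_k\frac1{M_k^2}\;\le\;C_{qt}\;\le\;C_{qq}. \tag{5}
$$

The lower bound holds for all mixings. The upper bound holds if the light quark is unmixed.

To see this, choose any site and call it $0$. Let $D$ be $L$ with row and column $0$ deleted. Its eigenvalues are positive, because the mass term vanishes only on constants. They interlace the masses:
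$$0<\mu_1\le\lambda_1\le\mu_2\le\dots\le\mu_N\le\lambda_N.$$
Cramer's rule and $F_{00}(0)=1$ give

$$
F_{00}(s)=\prod_{j=1}^N\frac{1-s/\mu_j}{1-s/\lambda_j},\qquad\text{so that}\qquad \sum_j\frac1{\mu_j}=C_{00}+\sum_j\frac1{\lambda_j}. \tag{6}
$$

By completeness, the vector $c_i=C_{0i}$ obeys $Lc=\rho_0-1$, where $(\rho_0)_i=\delta_{i0}/w_0$. The vector $C_{00}-c$ vanishes at site $0$, and $L$ maps it to $1$ on all other sites. With $G=D^{-1}$ it follows that

$$
C_{00}-C_{0i}=\sum_jG_{ij}\qquad(i\neq0). \tag{7}
$$

Extend column $j$ of $G$ by the value zero at site $0$. At every site other than $0$ and $j$, this vector is a weighted average of its neighbors. At $j$ it exceeds that average. Its minimum is therefore at $0$ and its maximum at $j$, which means $0\le G_{ij}\le G_{jj}$.

The sum in eq. (7) thus lies between $0$ and $\mathrm{Tr}\,G=\sum_j1/\mu_j$. By eq. (6),
$$-\sum_k1/\lambda_k\le C_{0i}\le C_{00}.$$
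Averaging over the top distribution gives the upper bound in eq. (5). Since site $0$ was arbitrary, averaging over both distributions gives the lower bound.

The lower bound applies to each pair of chiralities. Define
$$C_{VV},\,C_{AA}=\tfrac14\big[C_{LL}+C_{RR}\pm(C_{LR}+C_{RL})\big].$$
Both $C_{VV}+C_{AA}$ and $C_{VV}-C_{AA}$ are averages of two such coefficients, so

$$
|C_{AA}|\le C_{VV}+\sum_k\frac1{M_k^2}. \tag{8}
$$

At order $1/M^2$, $C_{AA}$ controls the charge asymmetry and $C_{VV}$ the rate. A large asymmetry at an unchanged rate therefore requires light or numerous colorons, on any graph.

## III. Resonances

We now keep the full propagators. Define

$$
E(s)=\prod_{k=1}^N\frac1{1-s/\lambda_k},\qquad \Lambda_k=\prod_{j>k}\Big(1-\frac L{\lambda_j}\Big),\qquad b_k=\langle\rho_q,\Lambda_k\rho_t\rangle . \tag{9}
$$

Here $\Lambda_N=1$, while $\Lambda_0$ projects on the gluon, so $b_0=1$. Our main result is the following.

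*In every moose, for all quark mixings,*

$$
b_k=1+\sum_{l\le k}r_l\prod_{j>k}\Big(1-\frac{M_l^2}{M_j^2}\Big)\;\ge\;0,\qquad k=1,\dots,N. \tag{10}
$$

*Conversely, any $N$ distinct masses and any $r_k$ with all $b_k>0$ occur in some moose. If $b_N=0$ and the other $b_k$ are positive, they occur in a moose with unmixed quarks.*

For distinct masses the map from $r$ to $b$ is triangular and invertible. The closure of the allowed region is therefore a cone with $N$ faces. For $N=1$ it is $z_1z_2\ge-1$, and the model of ref. [2] sits at its apex.

To prove eq. (10), we first express $F$ through the $b_k$. The relation $\Lambda_{k-1}=(1-L/\lambda_k)\Lambda_k$ implies
$$
(1-s/\lambda_k)(L-s)^{-1}\Lambda_k=(L-s)^{-1}\Lambda_{k-1}+\Lambda_k/\lambda_k .
$$
Iterating from $(L-s)^{-1}\Lambda_0=-\Lambda_0/s$ gives

$$
F(s)=E(s)\Big[1-s\sum_{k=1}^N\frac{b_k}{\lambda_k}\prod_{j=1}^{k-1}\Big(1-\frac s{\lambda_j}\Big)\Big]. \tag{11}
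$$

So we must show that $F/E$ is a nonnegative combination of the polynomials $\prod_{j=0}^{k-1}(\lambda_j-s)$, $k=0,\dots,N$. By linearity it suffices to treat unmixed quarks.

A cofactor of $L-s$ can be expanded in paths, by isolating one cycle of each permutation in the determinant. Since $\det(L-s)=-s\prod_k\lambda_k/E(s)$, this gives

$$
\frac{F_{ij}(s)}{E(s)}=\frac1{w_j\prod_{k\ge1}\lambda_k}\sum_{\gamma:\,i\to j}W_\gamma\,\det(L_\gamma-s). \tag{12}
$$

The sum is over self-avoiding paths, with only the trivial path if $i=j$. The weight $W_\gamma\ge0$ is the product of the entries of $-L$ along the path. The matrix $L_\gamma$ is $L$ with all sites of the path deleted, and an empty determinant equals one.

We need one algebraic fact. Let $x_1\le x_2\le\dots$ and $P_l=\prod_{j\le l}(x_j-s)$. If $\nu_j\ge x_j$ for each $j$, then $\prod_{j\le m}(\nu_j-s)$ is a nonnegative combination of $P_0,\dots,P_m$. This follows by induction on $m$ from

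$$
(\nu_{m+1}-s)P_l=P_{l+1}+(\nu_{m+1}-x_{l+1})P_l , \tag{13}
$$

because $\nu_{m+1}\ge x_{m+1}\ge x_{l+1}$ for $l\le m$.

By Cauchy interlacing, the $j$-th smallest eigenvalue of $L_\gamma$ is at least $\lambda_{j-1}$. Taking $x_j=\lambda_{j-1}$, every determinant in eq. (12) has the required form. This proves eq. (10).

For the converse, put the light quark on site $0$ of a chain with $w_i\propto\epsilon^{N-i}$ and $\kappa_{i,i+1}=w_i\alpha_i$. Then

$$
(Lf)_i=\alpha_i(f_i-f_{i+1})+\epsilon\,\alpha_{i-1}(f_i-f_{i-1}), \tag{14}
$$

with the obvious terms omitted at the ends. Setting $\rho_t=f$, we have $b_k=(\Lambda_kf)_0$.

At $\epsilon=0$ the matrix is triangular. For $\alpha_0>\dots>\alpha_{N-1}>0$, its nonzero eigenvalues are $\lambda_k=\alpha_{N-k}$. Moreover $[(1-L/\alpha_i)f]_i=f_{i+1}$ for every $f$, and repeated use of this gives $b_k=f_{N-k}$.

At $\epsilon=0$, then, the map $(\alpha,f)\mapsto(\lambda_1,\dots,\lambda_N,b_0,\dots,b_N)$ merely permutes coordinates. It is smooth in all variables near $\epsilon=0$, because the eigenvalues are simple. By the implicit function theorem, the prescribed masses and positive $b_k$ are reached exactly for all small $\epsilon>0$, with $\alpha_i>0$ and $f_i>0$. The condition $b_0=1$ says that $p^t_i=w_if_i$ is normalized. This proves the first converse.

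Now let $b_N=0$ and $N\ge2$. Take a chain as above that realizes $\lambda_1,\dots,\lambda_{N-1}$ and $b_1,\dots,b_{N-1}$, with top distribution $p$. For fixed small $\epsilon$, its parameters $(\alpha_i,p)$ are local coordinates for these data.

Rescale its weights and links by $1-\delta$. Add a site $*$ with weight $\delta$ and links $\kappa_{*i}=\delta\alpha_*p_i$, and place the top there, unmixed. Then $b_N=0$ identically, and $b_k=(\Lambda_k\rho_q)_*$ is smooth at $\delta=0$.

At $\delta=0$ the old rows of $L$ are unchanged and the new eigenvalue is $\alpha_*$, which we set to $\lambda_N$. Also $[(1-L/\alpha_*)f]_*=\sum_ip_if_i$, so $b_1,\dots,b_{N-1}$ keep their old values. The Jacobian with respect to $(\alpha_i,p,\alpha_*)$ is nonsingular, and the implicit function theorem gives a solution for small $\delta>0$. This proves the second converse.

Eqs. (10) and (11) give a bound on the amplitude that involves no couplings:

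$$
F(s)\le E(s)=\prod_k\frac{M_k^2}{M_k^2-s},\qquad 0<s<M_1^2 . \tag{15}
$$

Equality holds for a linear moose with the light quark and the top at opposite ends. In that case the only path in eq. (12) covers every site, and we recover the product form of ref. [7]. This moose is the apex of the cone, and it also saturates the lower bound in eq. (5). We show below that it exists for any distinct masses.

When $M_1<M_2$, the inequality $b_1\ge0$ limits the lightest coloron:

$$
r_1\ge-B,\qquad B=\prod_{j\ge2}\Big(1-\frac{M_1^2}{M_j^2}\Big)^{-1}. \tag{16}
$$

For two colorons with $M_2=2M_1$, this is $r_1\ge-4/3$. For any spectrum with $M_k\ge kM_1$, it implies $r_1>-2$. A large negative product of couplings therefore requires a dense spectrum.

## IV. Production Distributions

From now until the end of this section the light quarks are unmixed and lie on site $0$, as in ref. [2]. Then $F_{qq}$ is given by eq. (6). In the generic case the masses are distinct and every $z_{qk}$ is nonzero. The $\mu_j$ are then the zeros of the light-quark amplitude, and they interlace the $\lambda_j$ strictly. These data confine top production as follows.

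*For every moose and every top mixing,*

$$
F=\sum_{m=0}^Nc_mF^{(m)},\qquad F^{(m)}(s)=E(s)\prod_{j\le m}\Big(1-\frac s{\mu_j}\Big),\qquad c_m\ge0,\quad\sum_mc_m=1. \tag{17}
$$

*In the generic case each $F^{(m)}$ is attained by a moose with the same masses, the same $z_{qk}^2$, and an unmixed top.*

To obtain eq. (17), note that every path in eq. (12) now contains site $0$. Each $L_\gamma$ is therefore a principal submatrix of $D$, and eq. (13) applies with $x_j=\mu_j$. The coefficients sum to one because $F(0)=1$. In probabilistic language this is Miclo's representation of absorption times [10].

For attainment, strict interlacing gives

$$
\frac1{F_{qq}(s)}=w_0+\sum_j\frac{\gamma_j\mu_j}{\mu_j-s},\qquad w_0>0,\quad\gamma_j>0 . \tag{18}
$$

In any moose, let $x$ solve $(L-s)x=0$ away from site $0$, with $x_0=1$. Taking the inner product of $(L-s)x$ with the constant vector shows that $1/F_{qq}=\sum_iw_ix_i$. Separate branches attached to site $0$ therefore contribute additively.

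Consider a chain whose first site has weight $w$ and is attached by a link $\kappa$. If the rest of the chain contributes $Y'$ relative to that site, the whole chain contributes $Y$, where
$$\frac1Y=-\frac s\kappa+\frac1{w+Y'}.$$
By Stieltjes' theorem [11], any sum of $n$ pole terms of the form in eq. (18) has such a continued fraction, with $n$ steps and all $w$ and $\kappa$ positive.

We realize the terms $j\le m$ by $m$ branches of one site each, and the remaining terms by a single chain. The weights sum to one, since $F_{qq}(0)=1$. This moose has $N+1$ sites and the prescribed $F_{qq}$, hence the prescribed masses and $z_{qk}^2$. Put the top at the far end of the chain, or on site $0$ if $m=N$. Only one path contributes to eq. (12), and deleting it leaves $\mathrm{diag}(\mu_1,\dots,\mu_m)$. Thus $F=F^{(m)}$.

For vector couplings, the annihilation amplitude is $F(s)$ times the QCD amplitude at all angles and spins. Consider any bin of the top $p_T$, the $W$ $p_T$ or $M_{t\bar t}$, with any cuts. Its $q\bar q$ rate is $\int ds\,\mathcal W(s)F(s)^2$, where $\mathcal W\ge0$ is the QCD spectrum passing the cuts, parton densities included. This rate is convex in $F$. For cuts that exclude the poles, eq. (17) and its converse therefore give

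$$
\max_{\text{mooses}}\ \sigma_{q\bar q}=\max_{0\le m\le N}\int ds\;\mathcal W(s)\,F^{(m)}(s)^2 . \tag{19}
$$

A search over all graphs, gauge couplings and top mixings reduces to $N+1$ explicit functions.

At lower energies the result is simpler still. Let $R(s)=F(s)^2$. For $s<\mu_1$, every factor $1-s/\mu_j$ lies between $0$ and $1$. For $s\le2\mu_1$, each has modulus at most $1$. Hence

$$
F_{qq}^2\le R\le E^2\quad(s<\mu_1),\qquad\qquad R\le E^2\quad(s\le2\mu_1). \tag{20}
$$

The two ends are attained by $m=N$ and $m=0$.

To make these ranges explicit, define $\cos\theta=g/h_0$ as in ref. [2]. Completeness gives $\sum_kz_{qk}^2=\tan^2\theta$. Eq. (6) and interlacing give $1/\mu_1\le1/\lambda_1+C_{qq}$. Therefore

$$
\mu_1\ge M_1^2\cos^2\theta,\qquad F_{qq}(s)\ge1-\frac{s\tan^2\theta}{M_1^2-s}\quad(0<s<M_1^2). \tag{21}
$$

For small $\theta$ the upper bound on $R$ thus extends past the first resonance. Below the resonance, the suppression of top production is limited by that of light-quark annihilation, whatever the top coupling.

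As an example, take two colorons at 6 and 12 TeV, with $\tan\theta=1/2$ and $\sqrt s=3$ TeV. If $\sum_kz_{tk}^2=25$, the Schwarz inequality allows $1/36\le R\le121/36$. Eqs. (20) and (21) give $0.84\le R\le2.03$, for any top coupling.

The residue of eq. (17) at $M_1^2$ decides the status of the hybrid model. For $m\ge1$, the product $\prod_{j\le m}(1-\lambda_1/\mu_j)$ lies between $1-\lambda_1/\mu_1$ and $0$. So, for $M_1<M_2$,

$$
-B\;\le\;r_1\;\le\;B\Big(\frac{M_1^2}{\mu_1}-1\Big)\;\le\;B\tan^2\theta . \tag{22}
$$

The first two bounds are attained by $m=0$ and $m=1$. With unmixed light quarks, the hybrid value $r_1=+1$ requires $B\ge\cot^2\theta$. For $\cot\theta=5$ this is impossible with one coloron. With two colorons, it forces $M_2<1.021M_1$.

Chiral top couplings do not spoil eq. (20) for the $M_{t\bar t}$ and top $p_T$ spectra. Let $F_{V,A}=(F_L\pm F_R)/2$, and let $\beta$ and $\vartheta$ be the top velocity and scattering angle. The spin-summed rate, symmetrized in $\cos\vartheta$, is proportional to
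$$(2-\beta^2\sin^2\vartheta)F_V^2+\beta^2(1+\cos^2\vartheta)F_A^2.$$
The first coefficient is at least the second, so $F_V^2\le R\le\max(F_L^2,F_R^2)$.

The upper bounds also survive the quark widths. Treat the light quarks and the third generation as two species with vector couplings. Summing the absorptive parts of their loops replaces the $2\times2$ matrix $\mathbf F=(F_{ab})$ by $(1+i\mathbf F\Gamma)^{-1}\mathbf F$, where $\Gamma$ is diagonal and nonnegative. The off-diagonal entry becomes $F/\det(1+i\mathbf F\Gamma)$. Now $\mathbf F\Gamma$ has the same eigenvalues as the real symmetric matrix $\Gamma^{1/2}\mathbf F\Gamma^{1/2}$, so the determinant has modulus at least one. The lower bound and the attainment statements are tree-level results.

## V. Other Symmetry Breaking Sectors

Now let the gauge group be a product of $SU(n_a)$ factors, whose fundamentals decompose into color triplets and singlets. The scalars carry at most two fundamental or antifundamental indices. The quarks are superpositions of triplets from the fundamentals, and the gluon is the only massless octet. We consider the $s$-channel octet amplitude $F$.

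*In every such theory,*

$$
H(\tau)\equiv1+\sum_kr_ke^{-M_k^2\tau}\ge0\qquad(\tau\ge0). \tag{23}
$$

*Conversely, any finite list of distinct masses and $r_k$ with $H>0$ for all $\tau\ge0$ occurs in a moose, provided we allow further, arbitrarily heavy colorons with $r=0$.*

The octet generators are $T^A\otimes X$. Here $X$ is Hermitian and block diagonal, and its block $X_a$ acts on the triplets of the $a$-th fundamental. The kinetic term defines $\langle X,Y\rangle=\sum_aw_a\mathrm{Tr}\,X_aY_a$, normalized so that $\langle1,1\rangle=1$. Only scalars with one upper and one lower index give mass to the octets. On the triplets their VEVs have the form $1_3\otimes\varphi$, so
$$
\langle X,LY\rangle=\sum_\varphi\mathrm{Re}\,\mathrm{Tr}\,[X,\varphi]^\dagger[Y,\varphi].
$$

We use a standard argument for such forms [12]. If $X,Y\ge0$ and $XY=0$, each term of the sum equals $-\mathrm{Tr}(\varphi^\dagger X\varphi Y)-\mathrm{Tr}(X\varphi^\dagger Y\varphi)\le0$. Suppose now that $(1+\eta L)X=Y\ge0$ with $\eta>0$, and split $X=X_+-X_-$ into its positive and negative parts. Then
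$$
0\le\langle Y,X_-\rangle=-\langle X_-,X_-\rangle+\eta\langle X_+,LX_-\rangle-\eta\langle X_-,LX_-\rangle .
$$
No term on the right is positive, so $X_-=0$. It follows that $e^{-\tau L}=\lim_{n\to\infty}(1+\tau L/n)^{-n}$ preserves positive matrices.

A quark with state vector $u$ couples through $u^\dagger Xu=\langle\rho,X\rangle$, where $\rho$ has blocks $u_au_a^\dagger/w_a\ge0$. Therefore $H=\langle\rho_q,e^{-\tau L}\rho_t\rangle\ge0$.

The converse is in the spirit of O'Cinneide's characterization of phase-type laws [13]. Let the list have $n$ entries. Append $J$ colorons with $r=0$ and distinct squared masses in $(\Omega,2\Omega)$, where $\Omega\ge2\lambda_n$. For $k\ge n$, set $\tau_k=\sum_{j>k}1/\lambda_j$. Since $e^{-y-y^2}\le1-y\le e^{-y}$ for $0\le y\le\frac12$,
$$
|b_k-H(\tau_k)|\le\frac{\lambda_n}{\Omega}\sum_l|r_l| ,
$$
uniformly in $J$. We have $\inf H>0$, so these $b_k$ are positive for large $\Omega$. For $k<n$, $b_k\to1$ as $J\to\infty$. The first converse of Section III then supplies the moose.

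Eq. (23) gives a bound that needs neither the number of colorons nor the heavier masses. Let $K=\max(1,\sum_{r_k<0}|r_k|)$. Then $1-H\le\min(1,Ke^{-M_1^2\tau})$. For $0<s<M_1^2$ we also have
$$F=1+s\int_0^\infty e^{s\tau}\,[1-H(\tau)]\,d\tau .$$
Splitting the integral at $\tau=(\ln K)/M_1^2$, we find

$$
F(s)\le\frac{K^{s/M_1^2}}{1-s/M_1^2},\qquad -C_{qt}\le\frac{1+\ln K}{M_1^2}. \tag{24}
$$

The model of ref. [2] saturates both bounds, with $K=1$. In general the enhancing contact term grows at most logarithmically with the couplings.

The logarithm cannot be removed. In the chain of eq. (14), take $\epsilon=\frac14$ and all $\alpha_i=\alpha$, with the quarks at opposite ends. The differences $f_i-f_{i+1}$ obey an equation with constant coefficients, which gives
$$\lambda_k=\alpha\Big[\frac54-\cos\frac{k\pi}{N+1}\Big]\in\Big(\frac\alpha4,\frac{9\alpha}4\Big).$$
Hence $-C_{qt}=\sum_k1/\lambda_k>N/(9M_1^2)$. On the other hand, the Schwarz inequality gives $K^2\le(w_0^{-1}-1)(w_N^{-1}-1)<4^N$. So $-C_{qt}>(\log_2K)/(9M_1^2)$.

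Finally we return to $SU(3)^{N+1}$ and allow scalars in any representation.

*For arbitrary positive masses, the $r_k$ can be realized if and only if*

$$
\sum_kr_k\ge-1 . \tag{25}
$$

Necessity is the completeness relation $1+\sum_kr_k=\sum_ip^q_ip^t_i/w_i$.

For sufficiency, first choose auxiliary masses that are distinct but nearly equal. Then $b_1,\dots,b_{N-1}$ are close to one, and Section III gives a moose with the desired $r_k$. Keep its weights, quark distributions and eigenvectors, but replace its eigenvalues by the desired ones. The new mass form is nonnegative and vanishes only on constants. It remains to produce this form with scalars.

Take a nonzero integer vector $v$ with $\sum_iv_i=0$, and a large integer $\ell$. Consider a scalar whose representation under $SU(3)_i$ has Dynkin labels $(\ell|v_i|,\ell|v_i|)$. Couple the sites with $v_i>0$ to the highest possible representation, and do the same for those with $v_i<0$. The two results are the same real representation, so they contain a unit color singlet $\Phi$.

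A VEV along $\Phi$ gives a mass matrix proportional to the Gram matrix of the vectors $y_i=(T_i^A\Phi/\ell)_{A=1,\dots,8}$. The Casimir of $(n,n)$ is $n^2+2n$. Hence $|y_i|^2\to v_i^2$ as $\ell\to\infty$, and $y_i\cdot y_j=v_iv_j$ for distinct sites with the same sign of $v$. The vectors within each group thus become parallel. Since $\sum_iy_i=0$, the Gram matrix tends to $vv^T$.

Sums of such mass matrices form a convex cone. This cone is dense among the nonnegative forms that vanish on constants, and a dense convex subset contains the interior. It therefore contains the form we need.

The first $N-1$ inequalities of eq. (10) are thus a test of the symmetry breaking sector. In an $SU(3)^{N+1}$ theory with triplet quarks, a violation would require a VEV charged under three or more factors.

## VI. Conclusions

The relation $z_1z_2=-1$ of Hill and Parke is the simplest case of a general restriction on colorons. For every moose, the products of couplings lie in the cone of eq. (10), and every interior point of that cone occurs. The constructive amplitude is limited by the masses alone. For unmixed light quarks, the suppression below the resonance is limited by the light-quark amplitude, and eq. (19) gives the largest rate in any off-resonance bin. For the two wider classes of theory, the exact conditions are eqs. (23) and (25).

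These are tree-level statements about gauge boson masses and couplings, and we have not derived new experimental limits. The product $E(s)$ runs over all colorons, including any that are not observed, while eq. (24) applies when the heavier spectrum is unknown. The converse constructions may use large gauge couplings, and we have not built potentials for their scalars. Imposing perturbativity or a particular potential can shrink the allowed regions, but cannot invalidate the bounds.

Within these limits, an analysis of top production need not choose a graph or a benchmark top coupling. It can fit the $N$ nonnegative parameters $b_k$ of eq. (11), which cover every moose with the given masses.
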